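\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Sb}{\overline{\Sigma}}

\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Pas}{Pas}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
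\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title{Resonance and critical sets of arbitrary hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weight on a hyperplane arrangement defines a differential on the
Orlik-Solomon algebra and a logarithmic one-form on the complement.
Cohen, Denham, Falk and Varchenko showed for free arrangements, and for
tame arrangements if $p\leq 2$, that non-zero cohomology in degree $p$
forces the critical set of the form to have codimension at most $p$.
We prove this for all arrangements and all $p$, in every characteristic.
To this end we extend the linear injective resolution of the
Orlik-Solomon algebra to an algebra of differential forms. This produces
a Cohen-Macaulay module on the variety of critical points and an exact
homological formula for the codimension of every critical set.
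\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
\label{intro}

Let $K$ be an algebraically closed field, $V=K^\ell$ and $R$ the ring of
polynomial functions on $V$. We fix non-zero linear forms
$\alpha_1,\dots,\alpha_n$ which span $R_1$. Their kernels form a central
essential hyperplane arrangement $\Ac$ with complement $U$, and their
linear dependencies define a matroid $M$ of rank $\ell$ on
$[n]=\{1,\dots,n\}$. Let $E$ be the exterior algebra over $K$ on
$e_1,\dots,e_n$ and $\partial$ its derivation with $\partial e_i=1$. The
\emph{Orlik-Solomon algebra} of $\Ac$ is $A=E/J$, where $J$ is generated by
the elements $\partial e_C$ for the circuits $C$ of $M$. We refer to
\cite{OT} for background.

A \emph{weight} $\lambda\in K^n$ gives rise to two objects. The first one
is the complex
$$
0\longrightarrow A^0\stackrel{e_\lambda}{\longrightarrow}A^1
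\stackrel{e_\lambda}{\longrightarrow}\cdots
\stackrel{e_\lambda}{\longrightarrow}A^\ell\longrightarrow 0,
\qquad e_\lambda=\sum_{i=1}^n\lambda_ie_i,
$$
with cohomology $H^p(A,\lambda)$. The weight is \emph{resonant in degree
$p$} if $H^p(A,\lambda)\neq0$. The second one is the zero set
$\Sigma_\lambda\subseteq U$ of the form
$$
\omega_\lambda=\sum_{i=1}^n\lambda_i\eta_i,
\qquad \eta_i=\frac{d\alpha_i}{\alpha_i}.
$$
For $K=\C$ this is the set of critical points of the \emph{master function}
$\prod_i\alpha_i^{\lambda_i}$. When $\lambda$ varies, critical points may
move into the hyperplanes. One therefore considers the \emph{variety of
critical points} $\Sb$, which is the closure of
$$
\Sigma=\{(x,\lambda)\in U\times K^n:\omega_\lambda(x)=0\}
$$
in $V\times K^n$, and calls its fibre
$\Sb_\lambda=\{x\in V:(x,\lambda)\in\Sb\}$ the \emph{critical set} of
$\lambda$. It satisfies $\Sb_\lambda\cap U=\Sigma_\lambda$.

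Suppose for a moment that $K=\C$ and that $M$ is connected. A general
weight with sum zero is resonant only in the degrees $\ell-1$ and $\ell$
(see \cite{Yu}), and $\Sigma_\lambda$ consists of finitely many punctured
lines (see \cite{OT2,Va}). Certain special weights from the Bethe ansatz
have both more cohomology and larger critical sets \cite{CV,SV}. For
holomorphic one-forms on compact K\"ahler manifolds the two phenomena are
linked by a theorem of Green and Lazarsfeld \cite{GL}. Cohen, Denham, Falk
and Varchenko \cite{CDFV} investigated the corresponding implication
\begin{equation}
\label{problem}
H^p(A,\lambda)\neq 0\quad\Longrightarrow\quad\codim\Sb_\lambda\leq p
\end{equation}
for complex arrangements. They proved it if $\Ac$ is free, if $\ell=3$, and
if $\Ac$ is tame and $p\leq2$. Here \emph{tame} means that the module of all
logarithmic $p$-forms has projective dimension at most $p$ for every $p$.
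In \cite{CDFV2} they obtained related results for weights in rational
subspaces of $A^1$ on which all $(p+1)$-fold products vanish. To our
knowledge the general case of (\ref{problem}) has remained open. See
\cite{DU} for a recent account of resonance in higher degrees.

In this paper we prove (\ref{problem}) without any assumption on $\Ac$,
on $p$ or on the characteristic of $K$.

Our starting point is the theorem of Eisenbud, Popescu and Yuzvinsky
\cite{EPY} that $A$ has a linear injective resolution over $E$, in the form
in which it is treated by K\"ampf and R\"omer \cite{KR}. They replace $J$ by
its initial ideal, which is the face ideal of the broken circuit complex.
Bass numbers can only grow in this step, and shellability of the complex
finishes the proof. They then combine the linear resolution with the
beta-invariant to show that the depth of $A$ is the number of components of
$M$. We carry out both arguments with polynomial coefficients.

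From \cite{CDFV} we take the idea of resolving a module on $\Sb$ by a
complex of logarithmic forms. Using all logarithmic forms causes two
difficulties: their projective dimension can be too large, and their part
of degree zero is usually larger than $A$. We use instead the subalgebra
$$
\Omega=R[\eta_1,\dots,\eta_n]
$$
of the rational differential forms. Its module of one-forms was studied by
Dolgachev \cite{Do}; see also \cite{DS}. After some preparations in Section
\ref{sect prelim} we determine in Section \ref{sect initial} the initial
terms of the relations of $\Omega$. It turns out in Corollary
\ref{cor linear} that neither difficulty occurs: for every arrangement
$$
\pd_R\Omega^p\leq p\quad\text{ and }\quad\Omega_0\cong A.
$$

In Section \ref{sect cartan} we regard $\Omega$ as an $E$-module and
degenerate its Cartan cocomplex along the broken circuit complex. Theorem
\ref{thm CM} shows that every homogeneous component of $\Omega$ has an
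$\ell$-linear injective resolution, and that the Cartan cohomology $F$ of
$\Omega$ is a Cohen-Macaulay module of dimension $n$ over the coordinate
ring of $V\times K^n$. In Section \ref{sect support} we compute the fibres
of $F$ and obtain in Theorem \ref{thm support} that
$$
\Supp F=\Sb,
$$
together with an explicit description of each $\Sb_\lambda$ in terms of the
flats of $M$.

Section \ref{sect resonance} contains the main results. By Theorem
\ref{thm formula} every non-empty critical set satisfies
$$
\codim\Sb_\lambda=\min\{p:H^p(\Omega,\lambda)\neq0\}.
$$
The part of degree zero of this cohomology is $H^p(A,\lambda)$, and
(\ref{problem}) follows in Theorem \ref{thm main}. We deduce a criterion for
the large critical set to meet $U$, a combinatorial restriction on resonant
weights and a bound for the dimension of the resonance varieties.

The examples in Section \ref{sect examples} show that the bound in
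(\ref{problem}) is attained, that $\Sb_\lambda$ cannot be replaced by
$\Sigma_\lambda$, and that the converse implication fails.

%------------------------------------------------------------------------
\section{Preliminaries}
\label{sect prelim}

This section fixes the notation for modules over $E$ and for the broken
circuit complex. Its results are known. We include the short proofs since
we need the statements in this particular form.

Let $S=K[y_1,\dots,y_n]$ and let
$\mm_\lambda=(y_1-\lambda_1,\dots,y_n-\lambda_n)$ for $\lambda\in K^n$. For a
graded $E$-module $N=\bigoplus_pN^p$ we write $H^p(N,\lambda)$ for the
cohomology of $N$ with respect to multiplication by $e_\lambda$. The
\emph{Cartan cocomplex} $C(N)$ has the terms and the differential
$$
C^p(N)=N^p\otimes_KS,\qquad c\longmapsto\Big(\sum_{i=1}^ne_iy_i\Big)c.
$$
If $N$ is finitely generated, then the cohomology at $N^p\otimes S_i$ is
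$\Ext^i_E(K,N)_{p-i}$. Hence $N$ has a \emph{$d$-linear injective
resolution} exactly if $H^p(C(N))=0$ for all $p\neq d$; see
\cite[Section 2]{KR}. The second part of the next lemma is
\cite[Theorem 4.1(b)]{EPY}.

\begin{lem}
\label{lem tor}
Let $N=N^0\oplus\dots\oplus N^d$ be a graded $E$-module with $H^p(C(N))=0$
for $p\neq d$, and let $G=H^d(C(N))$.
\begin{enumerate}
\item $H^p(N,\lambda)\cong\Tor^S_{d-p}(G,S/\mm_\lambda)$ for all $p$ and
$\lambda$.
\item If $\dim_KN<\infty$ and $H^d(N,\lambda)=0$, then $H^p(N,\lambda)=0$
for all $p$.
\end{enumerate}
\end{lem}
\begin{proof}
The complex $C(N)$ is a free resolution of $G$ over $S$, and its reduction
modulo $\mm_\lambda$ is $N$ with the differential $e_\lambda$. This gives
(1). In (2) the module $G$ is finitely generated and $G=\mm_\lambda G$. So
its localization at $\mm_\lambda$ vanishes by Nakayama's lemma.
\end{proof}

For $I\subseteq[n]$ let $\langle I\rangle$ be the linear span of the forms
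$\alpha_i$ with $i\in I$, and let $I_{>j}=\{i\in I:i>j\}$. A \emph{broken
circuit} is a circuit without its least element. The set $I$ contains no
broken circuit if and only if
\begin{equation}
\label{nbc}
\alpha_j\notin\langle I_{>j}\rangle\quad\text{ for all }j\in[n].
\end{equation}
These sets are called \emph{nbc-sets}. They are independent and form the
\emph{broken circuit complex} $\Gamma$. The monomials $e_I$ with
$I\in\Gamma$ are a $K$-basis of $A$ by \cite[Theorem 7.10.2]{Bj}. We denote
by $\Bc$ the set of bases of $M$ which belong to $\Gamma$.

\begin{defn}
The \emph{active} and the \emph{passive} elements of $I\subseteq[n]$ are
$$
\Act(I)=\{j\in[n]:\alpha_j\notin\langle[j-1]\cup I_{>j}\rangle\},
\qquad \Pas(I)=I\setminus\Act(I).
$$
\end{defn}

Note that $I\subseteq I'$ implies $\Pas(I)\subseteq\Pas(I')$. For a basis $B$
we have $\Act(B)\subseteq B$, and this is the usual set of internally active
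elements. The following lemma describes Bj\"orner's shelling of $\Gamma$
\cite{Bj}.

\begin{lem}
\label{lem intervals}
\begin{enumerate}
\item The complex $\Gamma$ is the disjoint union of the intervals
$$
[\Pas(B),B]=\{I:\Pas(B)\subseteq I\subseteq B\},\qquad B\in\Bc,
$$
and $\Act$ and $\Pas$ are constant on each of them.
\item If $I$ and $I\cup\{j\}$ lie in different intervals, then
$|\Pas(I\cup\{j\})|>|\Pas(I)|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I\in\Gamma$, $j\in\Act(I)$ and $i<j$. If $W$ is a subspace of
$\langle[j-1]\cup I_{>j}\rangle$, then
\begin{equation}
\label{exchange}
\alpha_i\in W+K\alpha_j\quad\Longrightarrow\quad\alpha_i\in W,
\end{equation}
because otherwise $\alpha_j\in W+K\alpha_i$, contrary to $j\in\Act(I)$.
Taking $W=\langle I_{>i}\setminus\{j\}\rangle$ we see that $I\cup\{j\}$
satisfies (\ref{nbc}). Taking
$W=\langle[i-1]\cup(I_{>i}\setminus\{j\})\rangle$ we see that adding $j$ to
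$I$ or removing it does not change whether $i$ is active. For $i\geq j$ both
statements are trivial.

By repeating this step we find that all sets between $\Pas(I)$ and
$B=I\cup\Act(I)$ belong to $\Gamma$ and have the same active and passive
elements as $I$. Every $j\notin B$ satisfies
$\alpha_j\in\langle[j-1]\cup B\rangle$, so $B$ is a basis by induction on
$j$. Thus the intervals cover $\Gamma$. Starting with a given $B\in\Bc$ the
same argument shows that $I\cup\Act(I)=B$ for all $I\in[\Pas(B),B]$. Hence
they are disjoint, and (1) follows.

In (2) we have $j\notin I\cup\Act(I)$. Therefore $\Pas(I\cup\{j\})$ contains
$\Pas(I)$ and $j$.
\end{proof}

%------------------------------------------------------------------------
\section{Initial terms of logarithmic forms}
\label{sect initial}

We now extend the nbc-basis of $A$ to a description of $\Omega$ as an
$R$-module. For $I=\{i_1<\dots<i_p\}$ put
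$\eta_I=\eta_{i_1}\wedge\dots\wedge\eta_{i_p}$, so that
$$
\Omega^p=\sum_{|I|=p}R\,\eta_I.
$$
We give each linear form and its differential the degree one. Then
$\Omega^p$ is a graded $R$-module which is generated in degree zero. Lower
indices as in $\Omega_a$ refer to this grading. Since
$d\alpha_i=\alpha_i\eta_i$ and the $\alpha_i$ span $R_1$, the algebra
$\Omega$ contains all polynomial differential forms.

Let $C$ be a circuit with least element $j$ and relation
$\sum_{i\in C}c_i\alpha_i=0$. Then
$$
\sum_{i\in C\setminus\{j\}}c_i\alpha_i(\eta_i-\eta_j)=0,
$$
so the product of the forms $\eta_i-\eta_j$ vanishes. As
$\partial e_C=\prod_{i\in C\setminus\{j\}}(e_i-e_j)$, the assignment
$e_i\mapsto\eta_i$ defines a surjection $A\to\Omega_0$. In this way $\Omega$
is an $E$-module.

We order the subsets of $[n]$ by the weight $w(I)=\sum_{i\in I}2^i$. For
$|I|=p$ we set
$$
\Omega_{<I}=\sum_{|I'|=p,\ w(I')<w(I)}R\,\eta_{I'}
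\qquad\text{ and }\qquad
\pp_I=(\alpha_i:i\in\Pas(I))\subseteq R.
$$
The proof of the next result uses iterated residues, as is customary for
forms with constant coefficients; compare \cite{BV,OT}.

\begin{prop}
\label{prop initial}
Let $I\subseteq[n]$.
\begin{enumerate}
\item If $I\notin\Gamma$, then $\eta_I\in\Omega_{<I}$.
\item If $I\in\Gamma$, then $\{f\in R:f\eta_I\in\Omega_{<I}\}=\pp_I$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $C\setminus\{j\}\subseteq I$ be a broken circuit, where $j=\min C$.
The relation $\partial e_C$ writes $\eta_{C\setminus\{j\}}$ as a signed sum
of the forms $\eta_{C\setminus\{i\}}$ with $i>j$. After multiplication with
the remaining factors of $\eta_I$, each of these terms is zero or belongs to
a set of smaller weight.

(2) Let $i\in\Pas(I)$ and write $\alpha_i=\sum_jc_j\alpha_j$ with
$j\in[i-1]\cup I_{>i}$. Then $\alpha_i\eta_i=\sum_jc_j\alpha_j\eta_j$.
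Multiplication with $\eta_{I\setminus\{i\}}$ kills the terms with $j\in I$.
Only terms with $j<i$ remain, and thus $\alpha_i\eta_I\in\Omega_{<I}$.

The other inclusion is proved by induction on $|I|$ for all finite lists of
non-zero linear forms on all vector spaces. The lists are not required to
span; the definitions of $\Gamma$, $\Pas(I)$ and $\Omega_{<I}$ do not use
this. For $I=\emptyset$ there is nothing to show. Otherwise let $m=\max I$
and $L=I\setminus\{m\}$, and suppose that $f\eta_I\in\Omega_{<I}$. All sets
of smaller weight than $I$ are contained in $[m]$. By collecting those which
contain $m$ we obtain
\begin{equation}
\label{split}
\varphi\wedge\eta_m=\psi\quad\text{ with }\quad
\varphi\in f\eta_L+\Omega_{<L},
\end{equation}
where $\varphi$ and $\psi$ are $R$-linear combinations of products of
$\eta_1,\dots,\eta_{m-1}$.

Assume first that $m\notin\Pas(I)$, that is,
$\alpha_m\notin\langle[m-1]\rangle$. Choose $v\in V$ with $\alpha_m(v)=1$ and
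$\alpha_j(v)=0$ for $j<m$. Contraction with $v$ annihilates $\varphi$ and
$\psi$ and maps $\eta_m$ to $1/\alpha_m$. So (\ref{split}) implies
$\varphi=0$. Hence $f\eta_L\in\Omega_{<L}$, and the induction hypothesis
yields $f\in\pp_L\subseteq\pp_I$.

Now assume that $m\in\Pas(I)$, and let $H=\Ker\alpha_m$. By (\ref{nbc}) no
$\alpha_j$ with $j<m$ is a multiple of $\alpha_m$. Thus $\varphi$ and $\psi$
have no pole along $H$, and the restrictions
$\bar\alpha_1,\dots,\bar\alpha_{m-1}$ to $H$ are non-zero. Equation
(\ref{split}) reads $\varphi\wedge d\alpha_m=\alpha_m\psi$. Use $\alpha_m$ as
one of the coordinates on $V$. Then the coefficients of those terms of
$\varphi$ which do not involve $d\alpha_m$ vanish along $H$. This means that
the pull-back of $\varphi$ to $H$ is zero. Consequently
$$
\bar f\,\bar\eta_L\in\overline\Omega_{<L},
$$
where the bars refer to the list $\bar\alpha_1,\dots,\bar\alpha_{m-1}$ on
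$H$. For $j<m$ and $I'\subseteq[m-1]$ the form $\bar\alpha_j$ lies in the
span of the $\bar\alpha_i$ with $i\in I'$ if and only if
$\alpha_j\in\langle I'\cup\{m\}\rangle$. Therefore $L$ is an nbc-set of the
restricted list, and its set of passive elements is $\Pas(I)\setminus\{m\}$.
By induction $\bar f\in(\bar\alpha_i:i\in\Pas(I)\setminus\{m\})$. Since
$\alpha_m\in\pp_I$, we get $f\in\pp_I$.
\end{proof}

\begin{cor}
\label{cor linear}
The $R$-module $\Omega^p$ has a linear free resolution of length at most $p$.
The map $A\to\Omega_0$ is an isomorphism.
\end{cor}
\begin{proof}
By Proposition \ref{prop initial} the weight defines a finite filtration of
$\Omega^p$ whose non-zero quotients are the modules $R/\pp_I$ with
$I\in\Gamma$ and $|I|=p$. Each of them is generated in degree zero and is
resolved by the Koszul complex on $|\Pas(I)|\leq p$ linear forms. The first
claim follows from the horseshoe lemma. The filtration also shows that
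$\dim_K\Omega^p_0$ is the number of nbc-sets of cardinality $p$, which is
$\dim_KA^p$.
\end{proof}

%------------------------------------------------------------------------
\section{Cartan cohomology}
\label{sect cartan}

Let $T=R\otimes_KS$ be the coordinate ring of $V\times K^n$, with its natural
bigrading. The Cartan cocomplex $C(\Omega)$ is a complex of finitely
generated bigraded $T$-modules, and its differential has bidegree $(0,1)$.
We are interested in its last cohomology module
$$
F=H^\ell(C(\Omega))
=(\Omega^\ell\otimes S)\Big/
\Big(\sum_{i=1}^n\eta_iy_i\Big)\wedge(\Omega^{\ell-1}\otimes S).
$$
For $B\in\Bc$ we define the ideal
$$
\qq_B=(\alpha_i:i\in\Pas(B))+(y_i:i\in\Act(B))\subseteq T.
$$
It is generated by $\ell$ linearly independent linear forms.

\begin{thm}
\label{thm CM}
\begin{enumerate}
\item We have $H^p(C(\Omega))=0$ for $p\neq\ell$. Equivalently, every
$E$-module $\Omega_a$ with $a\geq0$ has an $\ell$-linear injective resolution.
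\item The module $F$ has the same bigraded Hilbert series as
$\bigoplus_{B\in\Bc}T/\qq_B$.
\item $F$ is a Cohen-Macaulay $T$-module of dimension $n$.
\end{enumerate}
\end{thm}

The case $a=0$ of (1) is \cite[Theorem 1.1]{EPY}. For this case the argument
below amounts to the proof of \cite[Theorem 6.2]{KR}.

\begin{proof}
For an integer $t$ let $G_t\Omega^p$ be the $R$-module generated by the
$\eta_I$ with $|I|=p$ and $w(I)\leq t$. For a monomial $y^u$ of $S$ let
$w(u)=\sum_iu_i2^i$, and put
$$
G_tC^p(\Omega)=\bigoplus_u\big(G_{t+w(u)}\Omega^p\big)\,y^u.
$$
Since $\eta_i\wedge G_t\Omega^p\subseteq G_{t+2^i}\Omega^{p+1}$, this is a
filtration by subcomplexes. By Proposition \ref{prop initial} the associated
graded complex $D$ has the terms
$$
D^p=\bigoplus_{I\in\Gamma,\ |I|=p}(T/\pp_IT)\,e_I,
$$
and its differential sends $e_I$ to $\sum_iy_i\,e_i\wedge e_I$. Here the sum
is taken over those $i\notin I$ for which $I\cup\{i\}\in\Gamma$.

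Next we filter $D$ by the subcomplexes spanned by the summands with
$|\Pas(I)|\geq k$. According to Lemma \ref{lem intervals} the associated
graded complex is a direct sum $\bigoplus_{B\in\Bc}D_B$, where $D_B$ consists
of the summands with $I\in[\Pas(B),B]$. For all these $I$ we have
$\pp_I=\pp_B$. Hence $D_B$ is the Koszul cochain complex of the variables
$y_i$ with $i\in\Act(B)$ over the ring
$$
T/\pp_BT=(R/\pp_B)\otimes_KS,
$$
placed in the positions $|\Pas(B)|,\dots,\ell$. These variables form a
regular sequence. So the only cohomology of $D_B$ is $T/\qq_B$ in position
$\ell$.

The complex $C(\Omega)$ is the direct sum of the finite-dimensional complexes
with terms $\Omega^p_a\otimes S_{b+p}$ for fixed $a$ and $b$. Both
filtrations respect this decomposition and are finite on each summand. Passing
to an associated graded complex does not lower the dimension of any
cohomology group, and it preserves the Euler characteristic. This proves (1)
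and (2).

Every ring $T/\qq_B$ has dimension $n$, and $\Bc\neq\emptyset$. Thus
$\dim F=n$ by (2). By (1) the sequence
$$
0\longrightarrow\Omega^0\otimes S\longrightarrow\Omega^1\otimes S
\longrightarrow\cdots\longrightarrow\Omega^\ell\otimes S
\longrightarrow F\longrightarrow0
$$
is exact. Together with Corollary \ref{cor linear} this gives
$$
\pd_TF\leq\max_p\,\{\ell-p+\pd_R\Omega^p\}\leq\ell.
$$
As $\dim T=\ell+n$, the Auslander-Buchsbaum formula shows that
$\depth F\geq n$. Hence $F$ is Cohen-Macaulay.
\end{proof}

%------------------------------------------------------------------------
\section{The variety of critical points}
\label{sect support}

Our next goal is to identify the support of $F$. The connected components
of the flats of $M$ enter through the following notion.

\begin{defn}
A flat $Z$ of $M$ is \emph{$\lambda$-balanced} if $\sum_{i\in Z'}\lambda_i=0$
for every connected component $Z'$ of the restriction $M|Z$. The empty flat is
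$\lambda$-balanced for every $\lambda$.
\end{defn}

The first lemma is an explicit form of the fact that the depth of $A$ is the
number of components of $M$; see \cite[Corollary 2.3]{EPY} and
\cite[Theorem 6.5]{KR}.

\begin{lem}
\label{lem balanced}
We have $H^\ell(A,\lambda)\neq0$ if and only if $[n]$ is $\lambda$-balanced.
\end{lem}
\begin{proof}
The algebra $A$ is the tensor product of the Orlik-Solomon algebras of the
components of $M$. By the K\"unneth formula we may assume that $M$ is
connected. The derivation $\partial$ acts on $A$, and for all weights $\mu$
and all $a\in A$
\begin{equation}
\label{homotopy}
\partial(e_\mu a)+e_\mu\partial a=\Big(\sum_i\mu_i\Big)a.
\end{equation}
So $H^p(A,\lambda)=0$ for all $p$ if $\sum_i\lambda_i\neq0$.

Let $\sum_i\lambda_i=0$. Then $e_\lambda$ belongs to the subalgebra
$A'=\Ker\partial$. Equation (\ref{homotopy}) with $e_\mu=e_1$ shows that
$A=A'\oplus e_1A'$ and that $e_1$ is injective on $A'$. Thus
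$\Hilb(A,t)=(1+t)\Hilb(A',t)$. Up to sign, $\Hilb(A',-1)$ is the
beta-invariant of $M$, as computed in the proof of \cite[Theorem 6.4]{KR}.
This number is non-zero for a connected loopless matroid by
\cite[Theorem II]{Cr}. Hence the direct summand $(A',e_\lambda)$ of
$(A,e_\lambda)$ is not exact. Theorem \ref{thm CM}(1) and Lemma
\ref{lem tor}(2) now imply $H^\ell(A,\lambda)\neq0$.
\end{proof}

For a flat $Z$ of rank $k$ let $X_Z=\bigcap_{i\in Z}\Ker\alpha_i$. This space
has dimension $\ell-k$. The sets
$$
U_Z=\{x\in X_Z:\alpha_j(x)\neq0\text{ for all }j\notin Z\}
$$
form a partition of $V$. We write $A_Z$ for the Orlik-Solomon algebra of
$M|Z$, which is the matroid of an essential arrangement in $V/X_Z$. For
$x\in U_Z$ we set
$$
\theta_Z(x,\lambda)=\sum_{j\notin Z}\frac{\lambda_j}{\alpha_j(x)}\,
\alpha_j|_{X_Z}\in X_Z^*
\quad\text{ and }\quad
\Sigma^Z_\lambda=\{x\in U_Z:\theta_Z(x,\lambda)=0\}.
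$$
For $K=\C$ the set $\Sigma^Z_\lambda$ consists of the critical points of
$\prod_{j\notin Z}\alpha_j^{\lambda_j}$ as a function on $U_Z$. In
particular $\Sigma^\emptyset_\lambda=\Sigma_\lambda$ and
$\Sigma^{[n]}_\lambda=\{0\}$.

\begin{lem}
\label{lem fibre}
Let $x\in U_Z$ and let $\mm_x\subseteq R$ be its maximal ideal. There is an
isomorphism of algebras
$$
\Omega/\mm_x\Omega\cong A_Z\otimes_K\bigwedge X_Z^*
$$
which preserves the form degree and maps $\omega_\lambda$ to
$\sum_{i\in Z}\lambda_ie_i\otimes1+1\otimes\theta_Z(x,\lambda)$.
\end{lem}
\begin{proof}
Choose a basis $u_1,\dots,u_k$ of $\langle Z\rangle$ and complete it by
$z_1,\dots,z_{\ell-k}$ to a basis of $R_1$. Let $\Omega'$ be the algebra
generated over $K[u]$ by the $\eta_i$ with $i\in Z$, and let $\Omega''$ be the
algebra of polynomial forms in the variables $z$. The graded tensor product
$\Omega'\otimes_K\Omega''$ is a subalgebra of $\Omega$, and it contains all
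polynomial forms on $V$. For $j\notin Z$ the form $\alpha_j$ is a unit at $x$.
Therefore $\Omega'\otimes_K\Omega''$ and $\Omega$ agree after localization at
$\mm_x$.

We have $\mm_x=(u,z-z(x))$. Since $\Omega'$ is generated in degree zero,
Corollary \ref{cor linear} gives $\Omega'/(u)\Omega'\cong A_Z$. Moreover
$\Omega''/(z-z(x))\Omega''\cong\bigwedge X_Z^*$. This yields the isomorphism.
For $i\in Z$ it maps $\eta_i$ to $e_i\otimes1$ and
$d\alpha_i=\alpha_i\eta_i$ to zero. Hence it maps $du_1,\dots,du_k$ to zero,
and for $j\notin Z$ it maps $\eta_j$ to
$1\otimes\alpha_j|_{X_Z}/\alpha_j(x)$.
\end{proof}

\begin{thm}
\label{thm support}
The support of $F$ is $\Sb$. For every weight $\lambda$ we have
$$
\Sb_\lambda=\bigcup_{Z\ \lambda\text{-balanced}}\Sigma^Z_\lambda.
$$
\end{thm}
\begin{proof}
Let $Z$ be a flat of rank $k$ and $x\in U_Z$. The fibre of $F$ at
$(x,\lambda)$ is the cokernel of
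$$
\omega_\lambda:\Omega^{\ell-1}/\mm_x\Omega^{\ell-1}\longrightarrow
\Omega^\ell/\mm_x\Omega^\ell.
$$
By Lemma \ref{lem fibre} this cokernel is
$$
H^k(A_Z,\lambda|_Z)\otimes_K
\Big(\bigwedge\nolimits^{\ell-k}X_Z^*\Big/
\theta_Z(x,\lambda)\wedge\bigwedge\nolimits^{\ell-k-1}X_Z^*\Big).
$$
The second factor is non-zero exactly if $\theta_Z(x,\lambda)=0$. By Lemma
\ref{lem balanced} for $M|Z$, the first one is non-zero exactly if $Z$ is
$\lambda$-balanced. Thus Nakayama's lemma shows that $\Supp F$ is the union
of the sets
$$
Y_Z=\{(x,\lambda):Z\text{ is }\lambda\text{-balanced and }
x\in\Sigma^Z_\lambda\}.
$$

Let $c(Z)$ be the number of components of $M|Z$, and fix $x\in U_Z$. Being
balanced imposes $c(Z)$ independent linear conditions on the $\lambda_i$ with
$i\in Z$. The restrictions of the $\alpha_j$ with $j\notin Z$ span $X_Z^*$. So
$\theta_Z(x,\lambda)=0$ imposes $\ell-k$ independent linear conditions on the
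remaining coordinates. Hence $Y_Z$ is a vector bundle over $U_Z$ and
$$
\dim Y_Z=(\ell-k)+\big(n-c(Z)-(\ell-k)\big)=n-c(Z).
$$
In particular $Y_\emptyset=\Sigma$ is irreducible of dimension $n$, and all
other $Y_Z$ have smaller dimension. Since $F$ is a graded Cohen-Macaulay
module of dimension $n$, every irreducible component of its support has
dimension $n$. We conclude that $\Supp F=\Sb$. Intersecting with
$V\times\{\lambda\}$ gives the formula for $\Sb_\lambda$.
\end{proof}

\begin{rem}
Over $U$ the module $F$ is isomorphic to the structure sheaf of $\Sigma$.
Hence it is a maximal Cohen-Macaulay module of rank one on $\Sb$, and Theorem
\ref{thm CM}(2) shows that the bidegree of $\Sb$ is
$\sum_{B\in\Bc}s^{|\Pas(B)|}t^{|\Act(B)|}$. For $K=\C$ this formula is due to
Denham, Garrousian and Schulze \cite{DGS}; see also \cite{Hu}. We do not claim
that the coordinate ring of $\Sb$ is itself Cohen-Macaulay. The module $F$
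makes such a statement unnecessary for our purpose.
\end{rem}

%------------------------------------------------------------------------
\section{Resonant weights}
\label{sect resonance}

We are now ready to compare cohomology and critical sets. The dimension of
a reducible set is the maximal dimension of a component, and codimensions
are taken in $V$.

\begin{thm}
\label{thm formula}
Let $\lambda\in K^n$. If $\Sb_\lambda=\emptyset$, then
$H^p(\Omega,\lambda)=0$ for all $p$. Otherwise
$$
\codim\Sb_\lambda=\min\{p:H^p(\Omega,\lambda)\neq0\}.
$$
\end{thm}
\begin{proof}
By Theorem \ref{thm CM}(1) and Lemma \ref{lem tor}(1) we have
$$
H^p(\Omega,\lambda)\cong\Tor^S_{\ell-p}(F,S/\mm_\lambda)
\cong H_{\ell-p}(y_1-\lambda_1,\dots,y_n-\lambda_n;F),
$$
where the last term is Koszul homology. Theorem \ref{thm support} says that
the support of $F/\mm_\lambda F$ is $\Sb_\lambda\times\{\lambda\}$. If it is
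empty, then all Koszul homology vanishes.

Otherwise the largest $i$ for which the $i$-th Koszul homology is non-zero
equals $n-\grade(\mm_\lambda T,F)$ by \cite[Theorem 1.6.17]{BH}. This grade is
the minimum of $\depth F_\pp$ over the primes $\pp\in\Supp F$ which contain
$\mm_\lambda T$; see \cite[Proposition 1.2.10]{BH}. As $F$ is Cohen-Macaulay
and its support is an irreducible variety of dimension $n$,
$$
\depth F_\pp=\dim F_\pp=n-\dim T/\pp.
$$
So the grade is $n-\dim\Sb_\lambda$, and the largest $i$ is
$\dim\Sb_\lambda$. The assertion follows with $p=\ell-i$.
\end{proof}

\begin{thm}
\label{thm main}
Let $\Ac$ be any central essential arrangement over an algebraically closed
field, and suppose that $H^p(A,\lambda)\neq0$. Then $\Sb_\lambda$ is non-empty
and
$$
\codim\Sb_\lambda\leq p.
$$
More precisely, there is a $\lambda$-balanced flat $Z$ such that
$\dim\Sigma^Z_\lambda\geq\ell-p$.
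\end{thm}
\begin{proof}
The form $\omega_\lambda$ has degree zero. By Corollary \ref{cor linear} the
complex $(A,e_\lambda)$ is therefore a direct summand of
$(\Omega,\omega_\lambda)$. Hence $H^p(\Omega,\lambda)\neq0$, and Theorem
\ref{thm formula} applies. The last claim follows from Theorem
\ref{thm support}.
\end{proof}

Under a condition on the flats of small rank one gets critical points in the
complement itself.

\begin{cor}
\label{cor open}
Assume that $\sum_{i\in Z}\lambda_i\neq0$ for every non-empty connected flat
$Z$ of rank at most $p$. If $H^p(A,\lambda)\neq0$, then
$\Sigma_\lambda\subseteq U$ has a component of codimension at most $p$.
\end{cor}
\begin{proof}
The flat $Z$ of Theorem \ref{thm main} satisfies $\dim X_Z\geq\ell-p$, so its
rank is at most $p$. The components of $M|Z$ are connected flats of $M$ with
weight sum zero. By assumption there are none, that is, $Z=\emptyset$.
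\end{proof}

The next consequence involves only the matroid and the weight. For $c=1$ it
is a vanishing theorem of the kind proved in \cite{CDO,Yu}; for refinements
in a different direction see \cite{Xi}.

\begin{cor}
\label{cor flats}
If $H^p(A,\lambda)\neq0$, then every subset of $[n]$ of rank $c$ is contained
in a $\lambda$-balanced flat of rank at most $p+c$.
\end{cor}
\begin{proof}
Let $Y$ be an irreducible component of $\Sb_\lambda$ with
$\dim Y\geq\ell-p$. The set $\Sb_\lambda$ is closed and stable under scaling,
so $0\in Y$. For a set $I$ of rank $c$ the intersection of $Y$ with
$\bigcap_{i\in I}\Ker\alpha_i$ is thus non-empty and has dimension at least
$\ell-p-c$. By Theorem \ref{thm support} it is covered by the finitely many
spaces $X_Z$ for which $Z\supseteq I$ is $\lambda$-balanced. One of them has
dimension at least $\ell-p-c$.
\end{proof}

Finally we consider the \emph{resonance variety}
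$\Rc^p=\{\lambda\in K^n:H^p(A,\lambda)\neq0\}$. Related bounds for complex
arrangements were obtained by Budur \cite{Bu}.

\begin{cor}
\label{cor dimension}
If $M$ is connected and $p\leq\ell-2$, then $\dim\Rc^p\leq n-\ell+p-1$.
\end{cor}
\begin{proof}
The set $\Sb_\lambda$ is non-empty if and only if it contains $0$. By Theorem
\ref{thm support} this means $\sum_i\lambda_i=0$. Thus the projection
$\Sb\to K^n$ maps onto a hyperplane, and its general fibre has dimension one.
Over the closed set $\Rc^p$ all fibres have dimension at least
$\ell-p\geq2$. So the preimage of $\Rc^p$ is a proper closed subset of the
irreducible variety $\Sb$, which gives $\dim\Rc^p+\ell-p\leq n-1$.
\end{proof}

%------------------------------------------------------------------------
\section{Examples}
\label{sect examples}

The following four examples test the statement of Theorem \ref{thm main}. In
the first one the bound is attained.

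\begin{ex}
\label{ex circuit}
Let $1\leq p<\ell$. Take the coordinates $x_1,\dots,x_\ell$ and the form
$\alpha_{\ell+1}=-(x_1+\dots+x_{p+1})$. The only circuit is
$C=[p+1]\cup\{\ell+1\}$. Let $\lambda$ have support $C$ and sum zero. The
element $\partial e_C$ is the product of a basis of the space of all $e_\mu$
with $\mu$ supported in $C$ and of sum zero. Hence
$\partial e_C=e_\lambda a$ with $a\notin e_\lambda E$ of degree $p$. Since
$J$ is zero in degree $p$, we get $H^p(A,\lambda)\neq0$.

A $\lambda$-balanced flat contains $C$ or is disjoint from it. In the second
case the critical equations say that $\alpha_i/\lambda_i$ does not depend on
$i\in C$. So
$$
\Sb_\lambda=\{x\in V:(x_1,\dots,x_{p+1})\in
K\cdot(\lambda_1,\dots,\lambda_{p+1})\}
$$
has codimension $p$.
\end{ex}

The second example shows that the hypothesis of Corollary \ref{cor open}
cannot be dropped.

\begin{ex}
\label{ex pencil}
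Consider the forms $x,y,x+y$ on $K^2$ and $\lambda=(1,-1,0)$. The relation
$(e_1-e_2)(e_1-e_3)=0$ in $A$ shows that $H^1(A,\lambda)\neq0$. The form
$\omega_\lambda=dx/x-dy/y$ has no zeros in $U$. But the flat $\{3\}$ is
$\lambda$-balanced and $\omega_\lambda$ restricts to zero on $x+y=0$. This
line is $\Sb_\lambda$.
\end{ex}

Next we give a matroid which is not realizable over $\C$.

\begin{ex}
\label{ex fano}
Let $K$ have characteristic $2$ and let $\Ac$ be given by the seven non-zero
linear forms in $x,y,z$ with coefficients in $\{0,1\}$. Let $\lambda$ be $1$
on the factors of
$$
\Phi=z(z+x)(z+y)(z+x+y)
$$
and $0$ on the other three forms. One computes
$$
d\Phi=yz(y+z)\,dx+xz(x+z)\,dy+xy(x+y)\,dz,
$$
which is symmetric in the variables. If $\Psi$ arises from $\Phi$ by
exchanging $x$ and $z$, then $d\Phi/\Phi$ and $d\Psi/\Psi$ are linearly
independent over $K$ and have product zero. Thus $H^1(A,\lambda)\neq0$. Again
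$\Sigma_\lambda$ is empty. On the plane $x=0$, which has weight zero, $\Phi$
restricts to the square $z^2(z+y)^2$. So this plane lies in $\Sb_\lambda$.
\end{ex}

The last example shows that a large critical set need not come from
resonance. Therefore $\Omega$ cannot be replaced by $A$ in Theorem
\ref{thm formula}.

\begin{ex}
\label{ex converse}
Take the forms $x,\ x-z,\ y,\ y-z,\ z$ on $K^3$ and $\lambda=(1,-1,1,-1,0)$.
Then $A\cong N\otimes N\otimes K\langle e_5\rangle$, where $N=K\oplus K^2$ is
an algebra with $N^2=0$. The two copies of $N$ are generated by
$e_1-e_5,e_2-e_5$ and by $e_3-e_5,e_4-e_5$, and $e_\lambda$ has a non-zero
component in both. By the K\"unneth formula the first non-zero cohomology is
$H^2(A,\lambda)$. On the other hand $\{5\}$ is $\lambda$-balanced and
$\omega_\lambda$ restricts to zero on the plane $z=0$. Thus
$\codim\Sb_\lambda=1$, and $H^1(\Omega,\lambda)$ is non-zero although its
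part of degree zero vanishes.
\end{ex}

The table summarizes these computations.

\medskip
\begin{center}
\begin{tabular}{c|ccc}
 & least resonant degree & $\codim\Sb_\lambda$ & $\Sigma_\lambda$\\
\hline
Example \ref{ex circuit} & $p$ & $p$ & dense in $\Sb_\lambda$\\
\hline
Example \ref{ex pencil} & $1$ & $1$ & empty\\
\hline
Example \ref{ex fano} & $1$ & $1$ & empty\\
\hline
Example \ref{ex converse} & $2$ & $1$ & empty
\end{tabular}
\end{center}

\end{document}
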